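\documentclass[11pt,runningheads]{llncs}
\usepackage{fullpage,amsmath,amssymb}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\PPAD}{\mathsf{PPAD}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{Pricing under Capacity Constraints:\\ The Bertrand--Edgeworth Game is PPAD-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In the Bertrand--Edgeworth game, producers with limited capacities post prices for a homogeneous good, and the cheapest are served first. The same game describes pay-as-bid procurement of electricity. Its mixed equilibria are well understood for two producers, for three producers with equal costs, and for symmetric oligopolies, but the general asymmetric case has remained unsolved. We show that it has no efficient solution unless every problem in $\PPAD$ has one: computing an equilibrium to inverse-polynomial accuracy is $\PPAD$-complete. This holds for a single market with deterministic demand and polynomially bounded integer capacities, even when the costs are almost equal and the demand takes only four, almost equal, values. The proof takes an argument that has been used to locate equilibrium prices and uses it to force them. It makes a group of large producers randomize in a prescribed way in every equilibrium. Their randomness makes the residual demand of a group of small producers encode an arbitrary bimatrix game.
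\end{abstract}

\section{Introduction}
A basic model of price competition has several producers of one good, each with a capacity and a constant marginal cost. Every producer posts a price, demand is served from the cheapest offer upwards, and every producer is paid its own price. This is the Bertrand--Edgeworth game. In electricity markets it is known as the Pay-as-Bid auction~\cite{FHH06}.

Edgeworth~\cite{E25} observed that prices in this game need not settle, so its analysis rests on mixed equilibria. These have been determined in a series of special cases (see Section~\ref{s:related}). For many producers with different capacities and costs, only partial information is available. For example, Caragiannis, Jiang, and Skoulakis~\cite{CJS25} give an interval that contains the equilibrium prices when demand is inelastic, and use it to compare Pay-as-Bid with Pay-as-Clear. They do not consider how to find an equilibrium. We study the problem of solving the asymmetric oligopoly in its computational form.

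\begin{question}\label{q:1}
Can an equilibrium of the Bertrand--Edgeworth game with arbitrary capacities and costs be computed, or closely approximated, in polynomial time?
\end{question}

There are reasons to expect a positive answer. There is only one market, and each producer is described by two numbers. Its rivals affect it only through the total capacity that they offer below its price.

\subsection{Our Contribution}
We answer Question~\ref{q:1} negatively, assuming that $\PPAD$ is intractable. Theorem~\ref{t:main} shows that \emph{computing an approximate equilibrium of the Bertrand--Edgeworth game is $\PPAD$-complete}. The hard instances use no network, no private information, and no exogenous randomness. The theorem rules out any description of the general equilibrium from which prices can be computed or sampled efficiently.

Our starting point is the main idea of the Pay-as-Bid analysis in~\cite{CJS25}. A producer can guarantee the profit of being served last, which gives a floor for its prices. The producer with the highest equilibrium bid earns no more than this guarantee. We build a market in which these two bounds meet for many large producers at once. This determines how they randomize, even in approximate equilibria and in the presence of other producers.

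The large producers then act as a random demand shock whose possible values we can choose. We choose them so that the effect of one small producer on another encodes an entry of a payoff matrix.

\subsection{Related Work}\label{s:related}
Levitan and Shubik~\cite{LS72}, Kreps and Scheinkman~\cite{KS83}, and Osborne and Pitchik~\cite{OP86} solve the duopoly with equal costs under increasingly general assumptions. Deneckere and Kovenock~\cite{DK96} allow different costs, and Fabra et al.~\cite{FHH06} treat the electricity version. Vives~\cite{V86} studies the symmetric oligopoly. Hirata~\cite{H09} and De Francesco and Salvadori~\cite{DS10} analyze three producers with equal costs and obtain partial results for more. Arguments about the highest price in the support appear throughout this literature. We follow the version in~\cite{CJS25}, which handles many producers and breaks ties by index.

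We know of no earlier hardness result for this game. The closest complexity results concern competition across many markets. Babaioff, Lucier, and Nisan~\cite{BLN13} introduce Bertrand networks, in which sellers without capacity limits share markets along the edges of a graph. They ask about the computation and the structure of equilibria, and Hajiaghayi and Shin~\cite{HS26} recently settled these questions. Hajiaghayi and Mahdavi~\cite{HM26} prove $\PPAD$-hardness for network Cournot competition. In those models the input specifies who competes with whom. In ours everybody competes with everybody, and the main difficulty is to create interactions between chosen pairs.

We reduce from bimatrix games, whose hardness is due to Chen, Deng, and Teng~\cite{CDT09}, building on Daskalakis, Goldberg, and Papadimitriou~\cite{DGP09}. We use the unnormalized form of the equilibrium conditions from Lemke and Howson~\cite{LH64}. The idea of using very small probabilities to read individual strategies from an aggregate appears in the work of Chen, Durfee, and Orfanou~\cite{CDO15} on anonymous games. There, every player has a freely chosen payoff table, which our producers lack.

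\section{Preliminaries}
A \emph{market} consists of $m$ producers and a non-increasing \emph{demand} $D:[0,1]\to\mathbb{R}_{\ge0}$. Producer $i$ has a \emph{capacity} $k_i>0$ and a \emph{marginal cost} $c_i\in[0,1]$, and posts a price $p_i\in[0,1]$. We write $k(S)$ for the total capacity of a set $S$ of producers, and $z^+=\max\{z,0\}$.

Producers are served in increasing order of price, with ties broken by index as in~\cite{CJS25}. If $S$ is the set served before $i$, the \emph{residual demand} of $i$ is $D(p_i)-k(S)$, and $i$ sells $\min\{k_i,(D(p_i)-k(S))^+\}$. This is the standard efficient rationing rule.

\begin{example}
Let the capacities be $3,2,2$. Let the demand be $5$ up to price $0.5$ and $4$ above it. At prices $0.4,0.6,0.5$, the producers sell $3,0,2$. If the third producer raises its price to $0.55$, it sells only $1$.
\end{example}

\subsection{From Markets to Games}
Fix independent mixed strategies. Let $s_i(p)$ be the expected fraction of its capacity that producer $i$ sells at price $p$. Its profit per unit of capacity is $U_i(p)=(p-c_i)s_i(p)$, and we put $u_i=\sup_pU_i(p)$.

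\begin{definition}[approximate equilibria]
A profile is an \emph{$\eps$-equilibrium} if $\Ex[U_i(p_i)]\ge u_i-\eps$ for all $i$. It is \emph{$\eta$-supported} if all supports are finite and $U_i(p)\ge u_i-\eta$ for every $i$ and every price $p$ in the support of $i$.
\end{definition}

\begin{definition}[the problem {\sc Bertrand--Edgeworth}]
The input is $\eps>0$ and a market with integer capacities, rational costs, and a demand that is an integer-valued step function with rational breakpoints. Capacities, demand values, and $1/\eps$ are written in unary. The output is a finitely supported $\eps$-equilibrium with rational prices and probabilities.
\end{definition}

The unary encoding makes hardness stronger. It also means that measuring the error in total profit gives an equivalent problem.

A \emph{$\delta$-well-supported equilibrium} of a bimatrix game is a pair of mixed strategies in which every action that is played is within $\delta$ of a best response. We use the following result.

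\begin{theorem}[\cite{CDT09}]\label{t:cdt}
It is $\PPAD$-hard to find a $(1/n)$-well-supported equilibrium of a bimatrix game with payoff matrices $A,B\in[0,1]^{n\times n}$.
\end{theorem}

\section{Overview of Technical Results}
\begin{theorem}\label{t:main}
{\sc Bertrand--Edgeworth} is $\PPAD$-complete. Hardness holds for markets with $m$ producers in which any two costs differ by at most $1/m$, and the demand takes four values that are within a factor $1+1/m$ of each other.
\end{theorem}

Theorem~\ref{t:main} follows from Theorem~\ref{t:cdt} and the next two statements. The first is routine, and part~(b) is the usual pruning argument~\cite{CDT09,DGP09}. The second is the core of the paper.

\begin{lemma}\label{l:round}
(a) For an integer $G\ge2/\eps$, every $(\eps/2)$-equilibrium of the game with prices restricted to multiples of $1/G$ is an $\eps$-equilibrium. Moreover, {\sc Bertrand--Edgeworth} is in $\PPAD$.

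(b) For $\eta\le1$, a finitely supported $\eta^2/(20m)$-equilibrium can be turned into an $\eta$-supported profile in polynomial time.
\end{lemma}

\begin{theorem}\label{t:red}
Given $A,B\in[0,1]^{n\times n}$ with $n\ge2$, one can construct in polynomial time a market as in Theorem~\ref{t:main} and a number $\eta=1/\mathrm{poly}(n)$ with the following property. From any $(\eta/2)$-supported profile one can compute a $(1/n)$-well-supported equilibrium of $(A,B)$ in polynomial time.
\end{theorem}

\begin{remark}\label{r:robust}
By Lemma~\ref{l:round}(a), hardness also holds when bids are restricted to a grid of polynomial size. It persists if tied producers share the residual demand in proportion to their capacities. Finally, sampling prices from an exact equilibrium is $\PPAD$-hard under randomized reductions. The last two claims are proved in Appendix~\ref{a:round}.
\end{remark}

Section~\ref{s:con} describes the market. Sections~\ref{s:large} and~\ref{s:small} analyze its large and small producers and prove Theorem~\ref{t:red}. All omitted proofs are in the appendix.

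\section{Constructing the Market}\label{s:con}
Index the rows and columns by $i,j\in\{0,\dots,n-1\}$. Round the entries of $A$ and $B$ to the nearest multiples of $1/(2n)$. It suffices to find a $1/(2n)$-well-supported equilibrium of the rounded game. Set
\begin{gather*}
W=n^2,\qquad M=24W^3,\qquad K=M^3,\qquad \Delta=K-M-W,\qquad \theta=\frac1{32M^2},\\
\xi=M^{-4},\qquad \gamma=M^{-10},\qquad \tau=M^{-13},\qquad \zeta=M^{-15},\qquad \eta=M^{-19},\qquad L=\frac{(n+3)K}{\eta}.
\end{gather*}
Note that $M\ge1536$. From now on we replace every price and cost $p$ by $2p-1$, so that both range over $[-1,1]$. This doubles all profits, so the profiles to be analyzed are $\eta$-supported.

The next lemma stores a matrix in a list of numbers. It is proved in Appendix~\ref{a:code}.

\begin{lemma}\label{l:code}
There are numbers $r_i,g_j\in[1/2,2]$, depending only on $n$, with the following property. For every $H\in[-1,1]^{n\times n}$ one can compute a list of $2M+W$ numbers $t\in[W,M+W]$, at least $M$ of them equal to $M+W$, such that
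\[
\sum_t\min\{M+i,\;t-nj\}=M^2r_ig_j(1+\theta H_{ij})\qquad\text{for all }i,j.
\]
If the entries of $H$ are multiples of $1/(2n)$, these numbers are multiples of $1/(256nM^4)$.
\end{lemma}

Let $\mathcal B$ be the list for $H=B$. Form a list $\mathcal A$ by taking three copies of the list for $H=-A$ and deleting $|\mathcal B|=2M+W$ entries equal to $M+W$. Together, $\mathcal A$ and $\mathcal B$ have $N=6M+3W\le7M$ entries. We call them $t_1,\dots,t_N$, and write $\omega\in\mathcal A$ or $\omega\in\mathcal B$ for their indices.

\paragraph{Producers.} The first two kinds of producers below are \emph{large}, and the others are \emph{small}.
\begin{itemize}
\item The \emph{anchor}, numbered $0$, has capacity $2L$ and cost $0$.
\item \emph{Noise producer} $\omega\in\{1,\dots,N\}$ has capacity $L+d_\omega$ and cost $0$. Here $d_\omega=K-t_\omega$ for $\omega\in\mathcal B$, and $d_\omega=K-t_\omega+\Delta$ for $\omega\in\mathcal A$. Thus $\Delta\le d_\omega\le2K$.
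\item \emph{Row} $i$ has capacity $M+i$. The total capacity $\kappa$ of the rows satisfies $M+\kappa\le K/4$.
\item \emph{Column} $j$ has capacity $K_j=K-nj\ge K/2$.
\end{itemize}

\paragraph{Demand.} Let $f=2^{-1/N}$, and compute a rational $b$ with $0\le b-(1-f)/4\le\eta$. Then $1/(8N)\le b\le1/(5N)$. Put
\[
p_1=\tfrac47,\qquad p_2=\tfrac23-\tfrac b2,\qquad p_3=\tfrac23-\tfrac b4 .
\]
We call $(p_1,p_3]$ the \emph{window}. Let $Q$ be the total capacity of the large producers and the rows. The demand is $D(p)=Q-E(p)$, where
\[
E(p)=\begin{cases}L/2,&p\le p_1,\\ L,&p_1<p\le p_2,\\ L+\Delta,&p_2<p\le p_3,\\ L+3K,&p_3<p\le1.\end{cases}
\]
Consider any producer posting $p$. Let $T$ be the set of large producers not served before it, and $I$ the set of rows not served before it. These sets may contain the producer itself. Let $J$ be the set of columns served before it. Its residual demand is
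\begin{equation}\label{e:res}
k(T)+k(I)-k(J)-E(p).
\end{equation}

\paragraph{Costs of the small producers.} Define
\[
a_i=\frac{3M^2r_i}{M+i}\in[M,6M],\qquad h_j=\frac{M^2g_j}{K_j}\in\Big[\frac1{2M},\frac4M\Big],\qquad \ell_j=\sum_{\omega\in\mathcal B}\frac{t_\omega-nj}{K_j}\in\Big[0,\frac{12}M\Big].
\]
A small producer with cost $c$ has a \emph{target price} $\bar p$, a \emph{threshold} $\lambda$, and a \emph{default profit} $v$:
\[
\begin{array}{llll}
\text{row }i:\quad&\bar p=p_3,\quad&\lambda=a_i\gamma,\quad&v=\tfrac12-c;\\[2pt]
\text{column }j:\quad&\bar p=p_2,\quad&\lambda=\ell_j-h_j\xi,\quad&v=\tfrac12(1-c).
\end{array}
\]
Its cost is defined as the solution of the linear equation
\begin{equation}\label{e:cost}
(\bar p-c)\,\sigma=v,\qquad\text{where }\sigma=\tfrac34+b-b\lambda .
\end{equation}
This gives $c=-(\bar p\sigma-\frac12)/(1-\sigma)$ for a row and $c=(\bar p\sigma-\frac12)/(\sigma-\frac12)$ for a column. Since $|\lambda|\le0.1$, we have $b/5\le\bar p\sigma-\frac12\le3b/4$, and both denominators lie in $[0.24,0.26]$. Hence
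\begin{equation}\label{e:sign}
-4b\le c\le-b/2\ \text{ for rows},\qquad b/2\le c\le4b\ \text{ for columns}.
\end{equation}

\paragraph{Size of the market.} Multiplying all quantities by $256nM^4$ makes them polynomially bounded integers and leaves every $U_i$ unchanged. There are $m=N+2n+1\le5N/4$ producers. In the original price units, costs differ by at most $4b\le1/m$. The demand is at least $NL$ and varies by $L/2+3K\le0.6L$. So the market has the form required by Theorem~\ref{t:main}.

\section{Analyzing the Large Producers}\label{s:large}
Fix an $\eta$-supported profile. By~\eqref{e:res}, a small producer in the window sells nothing if $T=\emptyset$. It sells everything if $T$ contains the anchor or two noise producers. The interesting cases are the $N$ \emph{scenarios} $T=\{\omega\}$ with $\omega\ge1$.

For a small producer and a price $p$ in the window, let
\[
Z=\sum_{\omega=1}^N\big(\text{fraction of its capacity that is unsold if }T=\{\omega\}\big)\in[0,N].
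\]
This depends only on the prices of the small producers. We call $\Lambda(p)=\Ex[Z]$ the \emph{loss}.

\begin{lemma}\label{l:large}
The expected sold fraction $s$ of every small producer satisfies:
\begin{enumerate}
\item[(a)] $s(\frac12-\zeta)=1$ and $s(1-\zeta)\ge\frac12-\zeta$;
\item[(b)] $p\,s(p)\le\frac12+\zeta$ for every $p$ outside the window;
\item[(c)] $\big|s(p)-\big(\frac34+b-b\Lambda(p)\big)\big|\le\zeta$ for every $p$ in the window.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{a:large}. Here is the idea, ignoring errors. The anchor can guarantee $1/2$ by posting $1$, so it never prices below $1/2$. By undercutting it, every noise producer can guarantee $1/2$ too. The highest bid of a large producer must then belong to the anchor, and it earns only $1/2$. It follows that all large producers earn exactly $1/2$.

Their indifference conditions now force them to avoid the window. They also force each noise producer to price below the window with probability $f$, and the anchor with probability $f/2$. So every scenario has the same probability $(1-f)/4$.

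\section{Analyzing the Small Producers}\label{s:small}
Lemma~\ref{l:large}(a) lets a row earn about its default profit near price $1/2$, and a column near price $1$. By~\eqref{e:cost}, the target price is equally good when the loss there equals the threshold. The next lemma, proved in Appendix~\ref{a:small}, makes this precise.

\begin{lemma}\label{l:small}
Rows use only prices in $[-1,p_1]\cup(p_2,p_3]$, and columns use only prices in $(p_1,p_2]\cup(p_3,1]$. For every small producer:
\begin{enumerate}
\item[(a)] if it uses a price $p$ in the window, then $\Lambda(p)\le\lambda+\tau$;
\item[(b)] if it uses a price outside the window, then $\Lambda(\bar p)\ge\lambda-\tau$.
\end{enumerate}
\end{lemma}

In particular, a column is served before a row exactly when both price in the window. Let $x_i$ and $y_j$ be the probabilities that row $i$ and column $j$ price in the window. Put
\[
X=\sum_ix_i,\qquad Y=\sum_jy_j,\qquad \alpha_i=\sum_jg_jy_j(1-\theta A_{ij}),\qquad \beta_j=\sum_ir_ix_i(1+\theta B_{ij}).
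\]

\begin{lemma}\label{l:loss}
For row $i$ and $p\in(p_2,p_3]$,
\begin{equation}\label{e:row}
\max\big\{(1-X-Y)a_i\alpha_i,\ 2M(1-e^{-Y})\big\}\le\Lambda(p)\le a_i\alpha_i+NY^2 .
\end{equation}
For column $j$ and $p\in(p_1,p_2]$,
\begin{equation}\label{e:col}
h_j\max\big\{(1-X)\beta_j,\ \tfrac12(1-e^{-X})\big\}-NY\le\ell_j-\Lambda(p)\le h_j\beta_j+\ell_jX^2 .
\end{equation}
\end{lemma}

\begin{proof}
For row $i$, the set $J$ consists of the columns in the window. The residual demand in scenario $\omega$ is $d_\omega-\Delta+k(I)-k(J)$, and $i\in I$. If $J=\emptyset$, then $Z=0$. If $J\ne\emptyset$, the residual demand for $\omega\in\mathcal B$ is at most $M+\kappa-K/2<0$, so $Z\ge|\mathcal B|\ge2M$.

Suppose $J=\{j\}$ and $I=\{i\}$. A scenario $\omega\in\mathcal A$ leaves $\min\{M+i,t_\omega-nj\}$ units unsold. A scenario in $\mathcal B$ leaves $M+i=\min\{M+i,M+W-nj\}$ units unsold, so these scenarios replace the entries deleted from $\mathcal A$. Lemma~\ref{l:code} gives $Z=a_ig_j(1-\theta A_{ij})$. Enlarging $I$ can only decrease $Z$.

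Now~\eqref{e:row} follows from the bounds
\[
y_j(1-X-Y)\le\Pr[J=\{j\},I=\{i\}]\le\Pr[J=\{j\}]\le y_j,
\]
together with $\Pr[|J|\ge2]\le Y^2$ and $\Pr[J\ne\emptyset]\ge1-e^{-Y}$.

For column $j$, the set $I$ consists of the rows in the window. First evaluate $Z$ as if $J=\emptyset$. Scenarios in $\mathcal A$ have $d_\omega\ge K$ and leave nothing unsold. A scenario $\omega\in\mathcal B$ leaves $(t_\omega-nj)-\min\{k(I),t_\omega-nj\}$ units unsold. Hence $\ell_j-Z=0$ if $I=\emptyset$. By Lemma~\ref{l:code}, $\ell_j-Z=h_jr_i(1+\theta B_{ij})$ if $I=\{i\}$. By monotonicity, $\ell_j-Z\in[h_j/2,\ell_j]$ whenever $I\ne\emptyset$.

Taking expectations as before gives~\eqref{e:col} without the term $NY$. The event $J\ne\emptyset$ has probability at most $Y$, and it increases $Z$ by an amount in $[0,N]$. \qed
\end{proof}

\paragraph{Proof of Theorem~\ref{t:red}.}
We first show that small producers enter the window, but rarely.

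Suppose $X=0$. By~\eqref{e:col}, every column has loss at least $\ell_j>\lambda+\tau$ on $(p_1,p_2]$. Lemma~\ref{l:small}(a) gives $Y=0$. Then every row has $\Lambda(p_3)=0<\lambda-\tau$, which contradicts Lemma~\ref{l:small}(b). So $X>0$.

Apply Lemma~\ref{l:small}(a) and~\eqref{e:row} to a row with $x_i>0$. This gives $2M(1-e^{-Y})\le6M\gamma+\tau\le7M\gamma$, so $Y\le4\gamma$. Thus all $y_j<1$, and
\begin{equation}\label{e:err}
(\tau+NY)/h_j\le2M\cdot29M^{-9}=58M^{-4}\xi .
\end{equation}
Lemma~\ref{l:small}(b) and~\eqref{e:col} now give $\frac12(1-e^{-X})\le(1+58M^{-4})\xi$, so $X\le4\xi$. Thus all $x_i<1$, and Lemma~\ref{l:small}(b) applies to every small producer.

Let $\rho=M^{-3}$. Combining Lemmas~\ref{l:small} and~\ref{l:loss} with~\eqref{e:err} and the bounds on $X$ and $Y$ gives
\begin{align*}
\alpha_i&\ge\gamma-\frac{\tau+NY^2}{M}\ge(1-\rho)\gamma&&\text{for all }i,\\
\alpha_i&\le\frac{\gamma+\tau/M}{1-X-Y}\le(1+\rho)\gamma&&\text{if }x_i>0,\\
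\beta_j&\le\frac{(1+58M^{-4})\xi}{1-X}\le(1+\rho)\xi&&\text{for all }j,\\
\beta_j&\ge\xi-2M(\tau+\ell_jX^2)\ge(1-385M^{-4})\xi\ge(1-\rho)\xi&&\text{if }y_j>0.
\end{align*}
Put $\hat X=\sum_ir_ix_i$ and $\hat Y=\sum_jg_jy_j$. The first line gives $\hat Y\ge(1-\rho)\gamma>0$. The last line then gives $\hat X\ge(1-\rho)\xi/(1+\theta)$. Define mixed strategies by $\hat x_i=r_ix_i/\hat X$ and $\hat y_j=g_jy_j/\hat Y$. Then
\[
\alpha_i=\hat Y\big(1-\theta(A\hat y)_i\big),\qquad\beta_j=\hat X\big(1+\theta(\hat x^{\top}B)_j\big).
\]
By the four inequalities, every action played in $(\hat x,\hat y)$ is within
\[
\frac{2\rho(1+\theta)}{\theta(1-\rho)}\le\frac{65}M\le\frac1{2n}
\]
of a best response in the rounded game. \qed

\section{Conclusion}
A single market with capacity constraints can simulate any bimatrix game. Unless $\PPAD$ is tractable, the known solutions for small or symmetric markets therefore have no efficient extension to the general Bertrand--Edgeworth oligopoly.

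Our construction needs small differences in cost and three steps in the demand. It does not decide the complexity for exactly equal costs, for concave demand, or for the exactly inelastic demand of~\cite{CJS25}. It also leaves open whether there is a polynomial-time algorithm for each constant $\eps$.

\appendix

\section{Proof of Lemma~\ref{l:round} and Remark~\ref{r:robust}}\label{a:round}
In this appendix only, prices and costs are in the original range $[0,1]$. The quantity $s_i(p)$ is a multi-affine function, with values in $[0,1]$, of the probabilities that the individual rivals are served before $i$. Since capacities are unary, it can be computed exactly by dynamic programming over the total capacity served before $i$.

\paragraph{Part (a).} Given $p$, let $q=\lfloor Gp\rfloor/G$. Then $s_i(q)\ge s_i(p)$. If $q\ge c_i$, this gives $U_i(q)\ge U_i(p)-1/G$. Otherwise $U_i(p)\le1/G\le U_i(1)+1/G$. This proves the first claim.

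For a profile $\pi$ of the grid game, let $F_i(\pi)$ be the Euclidean projection of $\pi_i+U_i$ onto the simplex, where $U_i$ is the vector of profits at the grid prices. The map $F$ is computable in polynomial time and has a polynomial Lipschitz constant. For such maps, finding $\pi$ with $\|F(\pi)-\pi\|_\infty\le\delta$ is in $\PPAD$~\cite{EY10}.

Every mixed strategy $\pi'_i$ satisfies $(\pi_i+U_i-F_i)\cdot(\pi_i'-F_i)\le0$. Hence $U_i\cdot(\pi'_i-\pi_i)\le2(G+1)\delta$, and it suffices to take $\delta=\eps/(4G+4)$.

\paragraph{Part (b).} Let $\eps=\eta^2/(20m)$. From each support, delete the prices that earn more than $\eta/2$ below the best price in that support, and renormalize. By Markov's inequality, each producer loses mass at most $2\eps/\eta$. So every $U_i(p)$ changes by at most $2m\eps/\eta$. Every remaining price is within $\eta/2+\eps+4m\eps/\eta\le\eta$ of optimal.

\paragraph{Proportional sharing.} Let $C$ be the total capacity. The supremum $u_i\ge0$ is the same under both tie-breaking rules, since a producer can undercut any price above its cost. Fix $i$ and $p$. Let $R$ be the demand left for the producers tied at $p$, and $S$ their total capacity. The rules can differ only if $S>k_i$ and $0<R<S$. Let $q$ be the probability of this event.

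On this event, integrality shows that the proportional fraction $R/S$ is at least $1/C$. It is also at least $1/C^2$ below the fraction that $i$ sells when served first among the tied producers. Compare $p$ with the price $c_i$ if $p\le c_i$, and with undercutting otherwise. In both cases, the regret of $p$ under proportional sharing is at least $|p-c_i|q/C^2$. Changing the rule changes $U_i(p)$ by at most $|p-c_i|q$. So an $\eps$-equilibrium under proportional sharing is a $(C^2+1)\eps$-equilibrium under our rule.

\paragraph{Sampling.} Draw polynomially many prices from each strategy of an exact equilibrium. Almost surely, all of them are best responses. By the Dvoretzky--Kiefer--Wolfowitz inequality, with high probability every empirical distribution function is uniformly within $\eta/(4m)$ of the true one. Then every $U_i(p)$ changes by at most $\eta/4$, so the empirical profile is $(\eta/2)$-supported. The proof of Theorem~\ref{t:red} only needs the fractions of the samples that lie in the window. \qed

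\section{Proof of Lemma~\ref{l:code}}\label{a:code}
The map $(i,j)\mapsto w=i+nj$ is a bijection onto $\{0,\dots,W-1\}$. Given numbers $\delta_0,\dots,\delta_{W-1}\in[-\frac14,\frac14]$, put $\delta_{-1}=0$ and
\[
z_q=q-\tfrac12+\delta_q-\delta_{q-1}\in[q-1,q]\qquad(0\le q<W).
\]
The list consists of $M$ copies of $M+W$, $M$ copies of $W$, and the numbers $M+z_q$. We have $\min\{M+i,M+z_q-nj\}=M+i-(w-z_q)^+$. Telescoping gives
\[
\sum_q(w-z_q)^+=\sum_{q\le w}(w-z_q)=\tfrac12(w+1)^2-\delta_w .
\]
So the sum in the lemma equals $S_{ij}+\delta_w$, where
\[
S_{ij}=(M+W)(M+i)+M(W-nj)-\tfrac12(i+nj+1)^2 .
\]
Expanding shows that $S_{ij}=(M+W+i)(M+W-nj)+\varphi_i+\chi_j$, where
\[
\varphi_i=-\tfrac12(i+1)^2,\qquad\chi_j=-W^2+(W-1)nj-\tfrac12(nj)^2 .
\]
Here $|\varphi_i|\le W/2$ and $|\chi_j|\le W^2$. Define $r_i,g_j\in[\frac12,2]$ by
\[
Mr_i=M+W+i+\varphi_i/M,\qquad Mg_j=M+W-nj+\chi_j/M .
\]
Then
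\[
|M^2r_ig_j-S_{ij}|=\Big|\frac{\varphi_i(W-nj)+\chi_j(W+i)}M+\frac{\varphi_i\chi_j}{M^2}\Big|\le\frac{3W^3}M=\frac18 .
\]
Also $|M^2r_ig_j\theta H_{ij}|\le4M^2\theta=\frac18$. We may therefore take $\delta_w=M^2r_ig_j(1+\theta H_{ij})-S_{ij}$. The claim about denominators holds because $Mr_i$ and $Mg_j$ are multiples of $1/(2M)$. \qed

\section{Proof of Lemma~\ref{l:large}}\label{a:large}
In this proof, $\omega$ and $\nu$ range over the large producers $0,\dots,N$. A \emph{bid} is a large producer together with a price in its support. Bids are totally ordered by the order of service.

Let $G_\nu(p)$ be the probability that $\nu$ prices strictly below $p$, multiplied by $2$ if $\nu=0$. Put $\Pi_\omega(p)=\prod_{\nu\ne\omega}G_\nu(p)$. Define $\widetilde\Pi_\omega(p)$ in the same way, using the probability that $\nu$ is served before $\omega$ when $\omega$ posts $p$. Then $\widetilde\Pi_\omega\ge\Pi_\omega$, with equality at all but finitely many prices.

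Let $e(p)=\frac12$ for $p\le p_1$ and $e(p)=1$ otherwise. In~\eqref{e:res}, the quantity $E(p)+k(J)-k(I)$ lies between $e(p)L-K$ and $e(p)L+\eta L$. So a large producer that is served before another large producer sells a fraction at least $1-\eta$. If it is the last large producer, its sold fraction is within $\eta$ of $1-e(p)/2$ for the anchor, and within $\eta$ of $1-e(p)$ for a noise producer. Therefore
\begin{equation}\label{e:profit}
\Big|U_\omega(p)-p\big(1-\tfrac12e(p)\widetilde\Pi_\omega(p)\big)\Big|\le\eta\qquad\text{for }p\ge0.
\end{equation}
Also $U_\omega(p)\le p^+$ for all $p$.

\paragraph{Step 1: every large producer earns about $1/2$.}
Posting $1$ shows that $u_0\ge\frac12-\eta$. So the anchor never prices below $\frac12-2\eta$. By undercutting this price, every noise producer has $u_\omega\ge\frac12-3\eta$. Hence every bid earns at least $\frac12-4\eta$, and its price is at least $\frac12-4\eta$.

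Consider the last bid, and let $p$ be its price. If it belonged to a noise producer, it would earn at most $p(1-e(p))+\eta\le\frac27+\eta$, which is too little. So it belongs to the anchor and earns at most $p(1-e(p)/2)+\eta\le\frac12+\eta$. Thus $u_0\le\frac12+2\eta$.

Let $q$ be the lowest price used by a noise producer $\omega$. The anchor can undercut it, so $q-\eta\le u_0$. Therefore $u_\omega\le q+\eta\le\frac12+4\eta$.

\paragraph{Step 2: no bid lies in the window.}
Put $\mu=50\eta$ and $\psi(p)=(2-1/p)/e(p)$. For every $z$,
\[
p\big(1-\tfrac12e(p)z\big)-\tfrac12=\tfrac12\,p\,e(p)\,(\psi(p)-z),
\]
and $\frac12p\,e(p)\ge\frac1{10}$ for $p\ge0.4$. Apply~\eqref{e:profit} and Step~1, first to prices approaching $p$ from below and then to bids. This gives
\begin{align}
\Pi_\omega(p)&\ge\psi(p)-\mu&&\text{for all $\omega$ and all }p\ge\tfrac12,\label{e:low}\\
\Pi_\omega(p)\le\widetilde\Pi_\omega(p)&\le\psi(p)+\mu&&\text{if $\omega$ uses the price }p.\label{e:up}
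\end{align}
The function $\psi$ increases on $(0,p_1]$ to $\psi(p_1)=\frac12$. It then drops and increases again, with $\psi(\frac23)=\frac12$. Since $\Pi_\omega$ is non-decreasing, \eqref{e:low} gives $\Pi_\omega(p)\ge\frac12-\mu$ for $p\ge p_1$.

In the window, $\psi\le\psi(p_3)\le\frac12-\frac b2<\frac12-2\mu$. By~\eqref{e:up}, the window contains no bid. So each $G_\omega$ has a constant value $\Gamma_\omega$ there.

\paragraph{Step 3: $\Gamma_\omega\ge(1-7\mu)f$.}
If $\omega$ uses no price above $p_1$, then $\Gamma_\omega\ge1$. Otherwise let $p$ be the lowest such price, so that $G_\omega(p)=\Gamma_\omega$. Put $z=\Pi_\omega(p)\ge\frac12-\mu$. For $\nu\ne\omega$, inequalities~\eqref{e:low} and~\eqref{e:up} give $\Pi_\nu(p)\ge z-2\mu\ge(1-5\mu)z$. Since $G_\nu(p)\Pi_\nu(p)=\Gamma_\omega z$, we get $G_\nu(p)\le\Gamma_\omega/(1-5\mu)$. Multiplying over the $N$ producers $\nu\ne\omega$ gives
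\[
\tfrac12-\mu\le\Big(\frac{\Gamma_\omega}{1-5\mu}\Big)^N,
\]
and the claim follows from $f^N=\frac12$.

\paragraph{Step 4: $\Gamma_\omega\le(1+8N\mu)f$.}
By Step~3 there are bids with price at most $p_1$. Let the last of them belong to $\omega'$. At this bid, \eqref{e:up} gives $\prod_{\nu\ne\omega'}\Gamma_\nu\le\frac12+\mu$.

Let $q=\frac23+2\mu$, so that $\frac12+4\mu\le\psi(q)\le\frac12+5\mu$. By~\eqref{e:low}, $\Pi_{\omega'}(q)\ge\frac12+3\mu$. So some $\omega''\ne\omega'$ has a bid with price in $(p_1,q)$. At that bid, \eqref{e:up} gives $\prod_{\nu\ne\omega''}\Gamma_\nu\le\frac12+6\mu$.

Every $\Gamma_\omega$ occurs in at least one of these two products. Bounding the other $N-1$ factors by Step~3 gives
\[
\Gamma_\omega\le f\,\frac{1+12\mu}{(1-7\mu)^{N-1}}\le(1+8N\mu)f .
\]

\paragraph{Step 5: part (c).}
In the window, $T$ is the set of large producers that price above $p_3$. It is independent of the prices of the small producers. Compare it with the random set that independently omits each noise producer with probability $f$ and the anchor with probability $f/2$. By Steps~3 and~4, the total variation distance is at most $8N(N+1)\mu\le22400M^2\eta$.

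The comparison set is empty with probability $f/4$, and each scenario has probability $(1-f)/4$. In all other cases $k(T)\ge2L$, so the residual demand is at least $(1-\eta)L\ge K$. The resulting expected sold fraction is
\[
1-\frac f4-\frac{1-f}4\Lambda(p)=\frac34+\frac{1-f}4\big(1-\Lambda(p)\big).
\]
Replacing $(1-f)/4$ by $b$ changes this by at most $N\eta$. The total error is below $M^4\eta=\zeta$.

\paragraph{Step 6: part (b).}
The claim is trivial for $p\le\frac12$. For $p>p_3$, a small producer sells nothing if $T\subseteq\{1\}$, because $d_1+\kappa<3K$. By~\eqref{e:low},
\[
s(p)\le1-\tfrac12\Pi_1(p)\le\frac1{2p}+\frac\mu2 .
\]
For $\frac12<p\le p_1$, it sells nothing if $T=\emptyset$. Put $z=(\psi(p)-\mu)^+$. Multiplying~\eqref{e:low} over all $N+1$ large producers gives $\prod_\nu G_\nu(p)\ge z^{1+1/N}$. Moreover $z^{1+1/N}\ge z/2-2^{-N}$, as one sees by considering $z\ge2^{-N}$ and $z<2^{-N}$ separately. Hence
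\[
s(p)\le1-\tfrac12\prod_\nu G_\nu(p)\le1-\frac{\psi(p)}4+\mu+2^{-N}\le\frac1{2p}+\zeta .
\]

\paragraph{Step 7: part (a).}
By Step~1, the price $\frac12-\zeta$ is below every bid. So $s(\frac12-\zeta)=1$.

Consider the last bid of any noise producer, and let $z$ be the probability that the anchor is served after it. By~\eqref{e:profit}, this bid earns at most $\max\{z,\frac27(1+z)\}+\eta$. It earns at least $\frac12-4\eta$, so $z\ge\frac12-5\eta$.

Any later bid of the anchor has $\widetilde\Pi_0=1$ and earns at least $\frac12-2\eta$. Its price $p$ therefore satisfies $p(1-e(p)/2)\ge\frac12-3\eta$, which forces $p\ge1-6\eta>1-\zeta$. So a small producer posting $1-\zeta$ is served before the anchor with probability at least $z$, and then it sells everything. \qed

\section{Proof of Lemma~\ref{l:small}}\label{a:small}
Fix a small producer and drop its index. By Lemma~\ref{l:large}(a), a row earns at least $v-2\zeta$ at price $\frac12-\zeta$, and a column does so at price $1-\zeta$. Since $\eta\le\zeta$,
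\begin{equation}\label{e:used}
U(p)\ge v-3\zeta\qquad\text{for every price $p$ that it uses.}
\end{equation}

Let $p$ be outside the window. For a row, Lemma~\ref{l:large}(b) gives $U(p)\le\frac12+\zeta+|c|s(p)$. For a column it gives $U(p)\le(1-c/p)(\frac12+\zeta)$ if $p>c$, and $U(p)\le0$ otherwise. In all cases
\begin{equation}\label{e:out}
U(p)\le v+\zeta\qquad\text{outside the window.}
\end{equation}

We now bound the profit in the four excluded ranges, using~\eqref{e:sign}.
\begin{itemize}
\item A row with $p>p_3$ has $s(p)\le(\frac12+\zeta)/p_3\le\frac45$. So $U(p)\le v+\zeta-|c|/5$.
\item A row with $p\in(p_1,p_2]$ has $s(p)\le\sigma+b\lambda+\zeta$ by Lemma~\ref{l:large}(c). Since $p_3-p_2=b/4$, equation~\eqref{e:cost} gives $U(p)\le v-\sigma b/4+b\lambda+\zeta$.
\item A column with $p\le p_1$ has $U(p)\le(1-\frac74c)(\frac12+\zeta)\le v+\zeta-3c/8$.
\item A column with $p\in(p_2,p_3]$ has residual demand at most $M+\kappa\le K_j/2$ in every scenario of $\mathcal B$. So $\Lambda(p)\ge1$ and $s(p)\le\frac34+\zeta$. This gives $U(p)\le\frac34(\frac23-c)+\zeta=v+\zeta-c/4$.
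\end{itemize}
Each bound is at most $v+\zeta-b/10<v-3\zeta$. By~\eqref{e:used}, none of these prices is used.

For (a), let $p$ be a used price in the window, so that $p\le\bar p$. By~\eqref{e:used}, Lemma~\ref{l:large}(c), and~\eqref{e:cost},
\[
v-3\zeta\le(\bar p-c)s(p)\le v+(\bar p-c)\big(b(\lambda-\Lambda(p))+\zeta\big).
\]
Since $\bar p-c\ge0.6$ and $b\ge1/(56M)$, we get $\Lambda(p)-\lambda\le6\zeta/b\le\tau$.

For (b), inequality~\eqref{e:out} gives $u\le v+2\zeta$. Hence
\[
v+2\zeta\ge U(\bar p)\ge v+(\bar p-c)\big(b(\lambda-\Lambda(\bar p))-\zeta\big),
\]
and so $\lambda-\Lambda(\bar p)\le6\zeta/b\le\tau$. \qed

\end{document}
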